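\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Critical well-posedness, global regularity and sharp stability for a phase-field model of vesicles in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three dimensional periodic Navier--Stokes equations coupled with the fourth order phase-field equation for a vesicle membrane. Wu and Xu developed a theory of strong solutions for data in $H^1\times H^4$. We extend it to $\BMO^{-1}\times\BMO$, where both the kinetic and the bending energy may be infinite. Every datum in this space generates a global smooth solution once the viscosity exceeds a threshold that is linear in $\|u_0\|_{\BMO^{-1}}$. For every viscosity, local minimizers of the bending energy are Lyapunov stable in $\BMO^{-1}\times\BMO$. The space for the phase function is sharp: stability fails, by norm inflation from a fluid at rest, for perturbations that are small in $B^0_{\infty,q}$ with $q>2$ or in $W^{s,p}$ with $sp<3$. We also show that the $L^3$ norm of the velocity tends to infinity at a blow-up time.

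\medskip
{\bf Keywords.} vesicle membrane, Navier--Stokes equations, critical spaces, regularity criteria, stability, norm inflation.

{\bf AMS Subject Classification}: 35B35, 35B44, 35K30, 35Q35, 76D03.
\end{abstract}

\section{Introduction}

A vesicle is a closed lipid bilayer suspended in a fluid. Its shape is governed by the Helfrich bending energy \cite{He}, under constraints on the enclosed volume and the surface area. In the phase-field description of Du, Liu and Wang \cite{DLW}, the membrane is the zero set of a function $\phi$, and the constraints can be imposed by penalization. This leads to the energy
\begin{equation}\label{E}
E(\phi)=\frac{k}{2\varepsilon}\int_Q|f(\phi)|^2dx+\frac{M_1}{2}(A(\phi)-\alpha)^2+\frac{M_2}{2}(B(\phi)-\beta)^2,
\end{equation}
where $f(\phi)=-\varepsilon\Delta\phi+\varepsilon^{-1}(\phi^3-\phi)$ and
\[
A(\phi)=\int_Q\phi\,dx,\qquad B(\phi)=\int_Q\Big(\frac\varepsilon2|\nabla\phi|^2+\frac1{4\varepsilon}(\phi^2-1)^2\Big)dx .
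\]
We regard $k,\varepsilon,M_1,M_2>0$ and $\alpha,\beta\in\R$ as given constants. Write $w=\delta E/\delta\phi$. The motion of the vesicle in an incompressible fluid with viscosity $\mu>0$, velocity $u$ and pressure $P$ is described by
\begin{align}
&u_t+u\cdot\nabla u+\nabla P=\mu\Delta u+w\nabla\phi,\qquad \dv u=0,\label{NS}\\
&\phi_t+u\cdot\nabla\phi=-\gamma w,\label{PF}
\end{align}
where $\gamma>0$ is the mobility. We work on the torus $Q=\R^3/\mathbb Z^3$, with
\begin{equation}\label{IC}
(u,\phi)|_{t=0}=(u_0,\phi_0),\qquad \dv u_0=0,\qquad \int_Qu_0\,dx=0 .
\end{equation}

In bounded domains, weak solutions were constructed by Du, Li and Liu \cite{DLL}, and local strong solutions by Liu, Takahashi and Tucsnak \cite{LTT}. The work closest to ours is that of Wu and Xu \cite{WX} on the periodic problem. For data in $H^1\times H^4$, they proved local well-posedness, and global regularity under a largeness condition on $\mu$ which requires in particular $\mu\geq\|\nabla u_0\|_{L^2}^4$. They also obtained Serrin type criteria in $L^s_tL^p_x$ with $p>3$, and the stability of local minimizers of $E$ under perturbations that are bounded in $H^1\times H^4$ and small in $L^2\times H^2$. Later, Zhao \cite{Z} and Zhao and Liu \cite{ZL} gave Beale--Kato--Majda and logarithmic criteria, and Wu and Yang \cite{WY} treated a related model for functionalized membranes. To our knowledge, well-posedness and stability for critical data, and the endpoint $p=3$, have not been established for this system.

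The purpose of this paper is to find the critical setting for these results. We prove the following.
\begin{itemize}
\item[(a)] For every $\mu>0$, there is a unique local smooth solution for data that are sufficiently close to smooth functions in $\BMO^{-1}\times\BMO$. This covers all data in $L^3\times C^0$ or $H^{1/2}\times H^{3/2}$ (Theorem \ref{local}).
\item[(b)] For arbitrary data in $\BMO^{-1}\times\BMO$, there is a global smooth solution if
\[
\mu\geq\max\big\{C\|u_0\|_{\BMO^{-1}},\ \mu_0(\|\phi_0\|_{\BMO})\big\},
\]
where $C$ is an absolute constant (Theorem \ref{global}).
\item[(c)] At a finite blow-up time, the norms of $u(t)$ in $L^3$ and in $B^{-1+3/p}_{p,q}$, $3<p,q<\infty$, tend to infinity (Theorem \ref{crit}).
\item[(d)] If $\phi^*$ is a local minimizer of $E$, then $(0,\phi^*)$ is Lyapunov stable in $\BMO^{-1}\times\BMO$, with no bound on any stronger norm (Theorem \ref{stab}). Smallness of $\phi_0-\phi^*$ in $B^0_{\infty,q}$ suffices for this conclusion if and only if $q\leq2$, and smallness in $W^{s,p}$ suffices if and only if $sp\geq3$ (Theorem \ref{sharp}).
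\end{itemize}

The space $\BMO^{-1}$ comes from the work of Koch and Tataru \cite{KT}. Wang adapted their method to liquid crystal flows with small data in $\BMO^{-1}\times\BMO$ \cite{W1}, and to biharmonic map flows \cite{W2}. Each of those problems has a single parabolic scaling. Ours has two, since a length $r$ corresponds to the time $r^2$ for $u$ and to the time $r^4$ for $\phi$. The elastic stress has size $t^{-1}$, so a direct use of the Koch--Tataru estimate loses the factor $\int_{r^4}^{r^2}dt/t$. Our main observation is that the membrane acts on the fluid as an initial impulse. The time integral $J$ of the leading stress lies in $\BMO$, and up to a subcritical error its effect is to replace $u_0$ by $u_0+\PP\dv J$, where $\PP$ is the Leray projection (Lemma \ref{impulse}). The same impulse causes the norm inflation in (d). A second critical term, which comes from the area penalty, is handled by monotonicity and needs no smallness.

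Two of our proofs end with known theorems. We reduce (c) to the forced version, due to Albritton and Barker \cite{AB}, of the Escauriaza--Seregin--\v Sver\'ak criterion \cite{ESS}. In (d), we carry the solution through the initial layer and then apply the stability theorem of \cite{WX}. The penalty constants are fixed throughout, and we do not treat exact constraints.

Section 2 contains the function spaces and basic estimates. Local and global existence are proved in Section 3, and the regularity criterion in Section 4. Section 5 deals with stability and its optimality. Two auxiliary computations are given in Section 6.

\section{Preliminaries}

Functions on $Q$ are identified with periodic functions on $\R^3$. We write $\|\cdot\|_p$ for the norm of $L^p(Q)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(Q)$. The $\BMO(\R^3)$ seminorm is $[\varphi]$, and $\|\varphi\|_{\BMO}=[\varphi]+|\int_Q\varphi|$. By the John--Nirenberg inequality, $\|\varphi\|_p\leq C_p\|\varphi\|_{\BMO}$ for $p<\infty$. For a matrix field, $(\dv\Pi)_i=\partial_j\Pi_{ij}$.

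The letters $C,c$ denote absolute constants. Unless stated otherwise, $K$ may depend on $k,\varepsilon,\gamma,M_1,M_2,\alpha,\beta$ and on a bound $R$ for the data, but not on $\mu$ or $T$. We set $\kappa=\gamma k\varepsilon$ and $m=\gamma M_2\varepsilon^2/2$.

By a \emph{monomial} we mean a product of factors $\partial^\nu\phi$, in which a subproduct may be integrated over $Q$. Its degree is the number of factors, and its order is the total number of derivatives.

\begin{lemma}\label{structure}
Let $b=m\|\nabla\phi\|^2$. Then
\begin{equation}\label{split}
\gamma w=\kappa\Delta^2\phi-b\Delta\phi+G(\phi),\qquad \PP(w\nabla\phi)=\PP\dv\Sigma(\phi),
\end{equation}
where $\Sigma(\phi)=\Theta_b(\phi)+\Sigma_1(\phi)$,
\[
\Theta_b(\phi)=\gamma^{-1}\big\{\kappa(\nabla\phi\otimes\nabla\Delta\phi-\Delta\phi\,\nabla^2\phi)-b\,\nabla\phi\otimes\nabla\phi\big\},
\]
and $G,\Sigma_1$ are linear combinations of monomials of degree at most $7$ and order at most $2$.
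\end{lemma}

\begin{proof}
With $a(\phi)=2k\varepsilon^{-1}(3\phi^2-1)$, we have
\begin{align*}
w={}&k\varepsilon\Delta^2\phi-a\Delta\phi-\tfrac12a'|\nabla\phi|^2+k\varepsilon^{-3}(3\phi^2-1)(\phi^3-\phi)\\
&+M_1(A-\alpha)+M_2(B-\beta)f(\phi).
\end{align*}
This gives the first identity. Modulo gradients,
\begin{gather*}
\Delta^2\phi\nabla\phi=\dv(\nabla\phi\otimes\nabla\Delta\phi-\Delta\phi\nabla^2\phi),\\
(a\Delta\phi+\tfrac12a'|\nabla\phi|^2)\nabla\phi=\dv(a\nabla\phi\otimes\nabla\phi),
\end{gather*}
and the last formula also holds for constant $a$. Hence the second identity holds with
$\Sigma_1=-\{a(\phi)+M_2(\frac14\|\phi^2-1\|^2-\varepsilon\beta)\}\nabla\phi\otimes\nabla\phi$.
\end{proof}

For $0<T\leq1$ we use the following norms, with essential suprema over $0<t<T$:
\begin{gather*}
|h|_T=\sup t^{7/8}\|h\|_\infty,\qquad \|\rho\|_{Z_T}=\sup\sum_{j=0}^3t^{j/4-1/8}\|\nabla^j\rho\|_\infty,\\
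\|\phi\|_{W_T}=\sup\Big(t^{1/28}\|\phi\|_\infty+\sum_{j=1}^3t^{j/4}\|\nabla^j\phi\|_\infty\Big).
\end{gather*}
Note that $\|\cdot\|_{W_T}\leq\|\cdot\|_{Z_T}$. Suppose $\|\phi\|_{W_T},\|\phi'\|_{W_T}\leq R$. In a monomial, each derivative costs $t^{-1/4}$, and seven undifferentiated factors together cost $t^{-1/4}$. By multilinearity,
\begin{equation}\label{count}
\begin{aligned}
\|G(\phi)\|_\infty+\|\Sigma_1(\phi)\|_\infty&\leq Kt^{-3/4},\\
\|G(\phi)-G(\phi')\|_\infty+\|\Sigma_1(\phi)-\Sigma_1(\phi')\|_\infty&\leq Kt^{-3/4}\|\phi-\phi'\|_{W_T},\\
\|\Sigma(\phi)-\Sigma(\phi')\|_\infty&\leq Kt^{-7/8}\|\phi-\phi'\|_{Z_T}.
\end{aligned}
\end{equation}

The Koch--Tataru norm with viscosity $\mu$ is
\[
\|u\|_{X_T}=\sup_{0<t<T}(\mu t)^{1/2}\|u(t)\|_\infty+\sup_{x,\,r>0}\Big(\frac{\mu}{r^3}\int_0^{\min\{T,r^2/\mu\}}\!\!\int_{B_r(x)}|u|^2\Big)^{1/2}.
\]
We put $X=X_\infty$ and $\|u_0\|_{\BMO^{-1}}=\|e^{\mu t\Delta}u_0\|_X$, which does not depend on $\mu$. For fields with zero mean, $H^{1/2}\subset L^3\subset\BMO^{-1}\subset B^{-1}_{\infty,\infty}$. Define
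\[
V_T\Pi(t)=\int_0^{\min\{t,T\}}e^{\mu(t-s)\Delta}\PP\dv\Pi(s)\,ds,\qquad t>0 .
\]
The next lemma follows from \cite[Theorem 1 and Section 3]{KT} by rescaling time, together with the boundedness of $\PP$ on $\BMO$.

\begin{lemma}[Koch--Tataru]\label{KT}
We have $\|\PP\dv J\|_{\BMO^{-1}}\leq C[J]$ and
\begin{align*}
\|V_T(u\otimes v)\|_X&\leq C\mu^{-1}\|u\|_{X_T}\|v\|_{X_T},\\
\|V_T\Pi\|_X&\leq C\sup_{t<T}t\|\Pi\|_\infty+C\int_0^T\|\Pi\|_\infty dt .
\end{align*}
In particular, $\|V_T\Pi\|_X\leq CT^{1/8}|\Pi|_T$.
\end{lemma}

Treating the cases $r^2\leq\mu t$ and $r^2>\mu t$ separately, we see that $\|v(t+\cdot)\|_X\leq C\|v\|_X$. Since $V_t\Pi$ solves the heat equation after time $t$, it follows that
\begin{equation}\label{trace}
\|V_t\Pi(t)\|_{\BMO^{-1}}\leq C\|V_t\Pi\|_X .
\end{equation}
The operator $\nabla e^{\lambda\Delta}\PP$ has norm at most $C\lambda^{-1/2}$ on $L^\infty$. Writing $\Pi=e^{\lambda\Delta}\Pi-\int_0^\lambda e^{s\Delta}\Delta\Pi\,ds$ and optimizing in $\lambda$, we get
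\begin{equation}\label{interp}
\|\PP\dv\Pi\|_\infty\leq C\|\Pi\|_\infty^{1/2}\|\Delta\Pi\|_\infty^{1/2}.
\end{equation}

For an integrable function $b(t)\geq0$, let
\[
S_b(t,s)=\exp\Big(-\kappa(t-s)\Delta^2+\Big(\int_s^tb\Big)\Delta\Big),\qquad \ell^2=(\kappa(t-s))^{1/2}+\int_s^tb .
\]
The kernel of $S_b(t,s)$ on $\R^3$ is $\ell^{-3}\Gamma_\theta(x/\ell)$, where $\widehat\Gamma_\theta(\xi)=e^{-\theta^2|\xi|^4-(1-\theta)|\xi|^2}$ and $\theta=(\kappa(t-s))^{1/2}\ell^{-2}\in[0,1]$. The functions $\Gamma_\theta$ form a bounded set in the Schwartz class, and their derivatives have zero integral. Thus, uniformly in $b$,
\begin{equation}\label{kernel}
\|S_b\varphi\|_\infty\leq C(1+\ell^{-3/p})\|\varphi\|_p,\qquad \|\nabla^jS_b\varphi\|_\infty\leq C_j\ell^{-j}[\varphi]
\end{equation}
for $1\leq p\leq\infty$ and $j\geq1$. Since $\ell\geq(\kappa(t-s))^{1/4}$, we also have
\begin{equation}\label{duh}
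\Big\|\int_0^tS_b(t,s)h(s)\,ds\Big\|_{Z_T}\leq K|h|_T .
\end{equation}

Smooth solutions preserve the mean of $u$ and satisfy the energy law (cf. \cite{DLL,WX})
\begin{equation}\label{energy}
\mathcal E'(t)+\mu\|\nabla u\|^2+\gamma\|w\|^2=0,\qquad \mathcal E=\tfrac12\|u\|^2+E(\phi).
\end{equation}
Expanding the square gives $\|f(\phi)\|^2\geq\varepsilon^2\|\Delta\phi\|^2-2\|\phi\|\|\Delta\phi\|+\varepsilon^{-2}\|\phi^3-\phi\|^2$, and hence
\begin{equation}\label{coer}
\|\phi\|_{H^2}^2\leq K(1+E(\phi)).
\end{equation}
The following estimate refines the $H^3$ bound in \cite[Proposition 3.1]{WX}.

\begin{proposition}\label{apriori}
Let $(u,\phi)$ be a smooth solution on $[t_1,T^*)$ with $T^*<\infty$. On this interval,
\[
\phi\in L^\infty_tH^{15/4},\qquad \Sigma(\phi)\in L^\infty_tL^4_x,\qquad w\nabla\phi\in L^3_tL^3_x .
\]
\end{proposition}

\begin{proof}
Here $K$ may depend on the solution and on $T^*$. We have $\phi_t+\kappa\Delta^2\phi=g:=b\Delta\phi-G(\phi)-u\cdot\nabla\phi$. By \eqref{energy}, \eqref{coer} and interpolation,
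\[
\|g\|\leq K(1+\|\phi\|_{H^3})\leq K\big(1+\|\phi\|_{H^{15/4}}^{4/7}\big).
\]
The norm of $e^{-\kappa t\Delta^2}:L^2\to H^{15/4}$ is at most $Kt^{-15/16}$, which is integrable. So $y=\sup_{[t_1,T]}\|\phi\|_{H^{15/4}}$ satisfies $y\leq K(1+y^{4/7})$ for all $T<T^*$. This proves the first claim. The second follows from $H^{15/4}\subset C^2\cap W^{3,4}$.

Since $u\in L^2_tH^1$, we now have $g\in L^2_tH^1$, and therefore $\phi\in L^2_tH^5$. Interpolation gives $\phi\in L^{10/3}_tH^{9/2}\subset L^3_tW^{4,3}$, which proves the third claim.
\end{proof}

\section{Existence of smooth solutions}

We fix a small absolute constant $\eta\in(0,1)$. It is subject to finitely many restrictions, which appear in the proofs below.

\begin{definition}
A \emph{regular solution} of \eqref{NS}--\eqref{IC} on $(0,T^*)$ is a smooth solution on $Q\times(0,T^*)$ such that $u(t)\to u_0$ in distributions and $\phi(t)\to\phi_0$ in $L^2$ as $t\to0$, and such that $\|u\|_{X_T}\leq\eta\mu$ and $\|\phi\|_{W_T}<\infty$ for some $T>0$.
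\end{definition}

Some restriction near $t=0$ is needed for uniqueness, already for the Navier--Stokes equations \cite{CP}. We begin with the key estimate for the elastic stress.

\begin{lemma}[Elastic impulse]\label{impulse}
Let $T\leq1$, $0\leq b(t)\leq K_0t^{-1/2}$ and $\psi(t)=S_b(t,0)\varphi$ with $\varphi\in\BMO$. Then $\Theta_b(\psi)\in L^1(Q\times(0,T))$ and
\[
\|V_T\Theta_b(\psi)\|_X\leq\big(C\gamma^{-1}+K\mu^{1/2}T^{1/4}\big)[\varphi]^2,
\]
where $K$ depends only on $K_0,\kappa,\gamma$.
\end{lemma}

\begin{proof}
We may assume $[\varphi]=1$. Write $\Theta=\Theta_b(\psi)$ and $\ell(t)^2=(\kappa t)^{1/2}+\int_0^tb$. Then $2\ell\ell'\geq\kappa/(2\ell^2)+b$, so $\kappa\leq4\ell^3\ell'$ and $b\leq2\ell\ell'$. With \eqref{kernel}, this gives
\[
\gamma|\Theta|\leq C\frac{\ell'}{\ell}\sum_{j=1}^3|\ell^j\nabla^j\psi|^2,\qquad \gamma|\nabla\Theta|\leq C\frac{\ell'}{\ell^2}.
\]
For every ball $B_r$ we have the Carleson estimate
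\begin{equation}\label{carleson}
\int_{\{t<T:\ \ell(t)<r\}}\int_{B_r}|\ell^j\nabla^j\psi|^2dx\,\frac{\ell'}{\ell}\,dt\leq Cr^3,\qquad j=1,2,3,
\end{equation}
which is verified in Section 6.1. Taking $r$ large shows that $\Theta$ is integrable.

Let $J=\int_0^T\Theta\,dt$. Given $B_r$, split $J=J_1+J_2$ according to whether $\ell(t)<r$ or $\ell(t)\geq r$. The average of $|J_1|$ over $B_r$ is at most $C/\gamma$, and $|\nabla J_2|\leq C/(\gamma r)$. Hence $[J]\leq C/\gamma$, and Lemma \ref{KT} gives $\|e^{\mu t\Delta}\PP\dv J\|_X\leq C/\gamma$.

It remains to estimate
\[
e(t):=V_T\Theta(t)-e^{\mu t\Delta}\PP\dv J=\int_0^T\big(\mathbf 1_{s<t}\,e^{\mu(t-s)\Delta}-e^{\mu t\Delta}\big)\PP\dv\Theta(s)\,ds .
\]
The operator in parentheses has norm at most $C\min\{1,s/t\}$ on $L^\infty$. By \eqref{kernel}, $\|\nabla^j\Theta(s)\|_\infty\leq Ks^{-1-j/4}$ for $j\leq2$, so \eqref{interp} yields $\|\PP\dv\Theta(s)\|_\infty\leq Ks^{-5/4}$. Therefore
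\[
\|e(t)\|_\infty\leq K\min\{t^{-1/4},\,T^{3/4}t^{-1}\},
\]
and $\|e\|_X\leq K\mu^{1/2}T^{1/4}$.
\end{proof}

Next we solve the principal part of the phase equation,
\begin{equation}\label{principal}
\phi_t+\kappa\Delta^2\phi-m\|\nabla\phi\|^2\Delta\phi=h,\qquad \phi(0)=\phi_0 .
\end{equation}

\begin{lemma}\label{phase}
Let $\|\phi_0\|_{\BMO}\leq R$, $T\leq1$ and $|h|_T,|h'|_T\leq1$. Then \eqref{principal} has a unique solution $\phi=\phi[h]\in C([0,T];L^2)\cap L^2(0,T;H^2)$. It satisfies
\[
\|\phi\|_{W_T}\leq K,\qquad b:=m\|\nabla\phi\|^2\leq K_0t^{-1/2},\qquad \|\phi(t)\|_\infty\leq K_\delta t^{-\delta}
\]
for every $\delta>0$, where $K_0=K_0(R)$. Moreover, $\|\phi[h]-\phi[h']\|_{Z_T}\leq K|h-h'|_T$.
\end{lemma}

\begin{proof}
The Fourier--Galerkin approximations are bounded in $L^\infty_tL^2\cap L^2_tH^2$. By the Aubin--Lions lemma they are precompact in $L^2_tH^1$, which gives existence. The spatial operator in \eqref{principal} is the gradient of the convex functional $\frac\kappa2\|\Delta\phi\|^2+\frac m4\|\nabla\phi\|^4$. By monotonicity, two solutions with data $(\phi_0,h)$ and $(\phi_0',h')$ satisfy
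\begin{equation}\label{mono}
\|\phi(t)-\phi'(t)\|\leq\|\phi_0-\phi_0'\|+8t^{1/8}|h-h'|_T .
\end{equation}
This gives uniqueness. Regarding $b\in L^1(0,T)$ as a known coefficient, we have
\begin{equation}\label{rep}
\phi(t)=S_b(t,0)\phi_0+\int_0^tS_b(t,s)h(s)\,ds .
\end{equation}
The three bounds now follow from \eqref{kernel} and \eqref{duh}, whose constants do not depend on $b$.

Finally, let $\phi'=\phi[h']$, $b'=m\|\nabla\phi'\|^2$ and $d=|h-h'|_T$. By \eqref{mono},
\[
|b-b'|=m\,|(\phi-\phi',\Delta(\phi+\phi'))|\leq Kt^{-3/8}d .
\]
Hence $(\partial_t+\kappa\Delta^2-b\Delta)(\phi-\phi')=h-h'+(b-b')\Delta\phi'$ is bounded by $Kt^{-7/8}d$, and \eqref{duh} applies.
\end{proof}

\begin{proposition}\label{fixed}
Let $u_0\in\BMO^{-1}$ and $\phi_0=\bar\phi+\varphi$, with $\|\phi_0\|_{\BMO}+\|\bar\phi\|_{C^3}\leq R$. There is $\vartheta\in(0,1)$, depending only on $R$ and the coefficients other than $\mu$, with the following property. Suppose that $T\leq\vartheta\min\{\mu^8,\mu^{-4}\}$ and that
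\begin{equation}\label{hyp}
\|e^{\mu t\Delta}u_0\|_{X_T}+\|V_T\Theta_b(S_b(\cdot,0)\varphi)\|_{X_T}\leq\frac{\eta\mu}4
\end{equation}
for all $b$ with $0\leq b\leq K_0t^{-1/2}$. Then there is a regular solution on $(0,T)$ such that
\[
\|u\|_{X_T}\leq\eta\mu,\qquad \phi=\phi[h],\qquad h=-u\cdot\nabla\phi-G(\phi),\qquad |h|_T\leq1 .
\]
Each of its spatial derivatives at time $t>0$ is bounded in terms of $t$, $R$, $\mu$ and the other coefficients.
\end{proposition}

\begin{proof}
Let $\mathcal B=\{(u,h):\|u\|_{X_T}\leq\eta\mu,\ |h|_T\leq1\}$, with the complete metric $\mu^{-1}\|u-u'\|_{X_T}+|h-h'|_T$. For $(u,h)\in\mathcal B$ put $\phi=\phi[h]$ and
\[
\tilde u=e^{\mu t\Delta}u_0+V_T\big(\Sigma(\phi)-u\otimes u\big),\qquad \tilde h=-u\cdot\nabla\phi-G(\phi).
\]
Let $b=m\|\nabla\phi\|^2$ and $\psi=S_b(t,0)\varphi$. By \eqref{rep} and \eqref{duh},
\begin{equation}\label{rem}
\|\nabla^j(\phi-\psi)\|_\infty\leq Kt^{1/8-j/4}\quad(1\leq j\leq3),\qquad |\Sigma(\phi)-\Theta_b(\psi)|_T\leq K,
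\end{equation}
where the second bound follows from the first and \eqref{count}. In particular $\Sigma(\phi)$ is integrable on $Q\times(0,T)$, and so is $u\otimes u$. From \eqref{hyp}, \eqref{count} and Lemma \ref{KT},
\[
\|\tilde u\|_{X_T}\leq\tfrac14\eta\mu+KT^{1/8}+C\eta^2\mu,\qquad |\tilde h|_T\leq K(1+\mu^{1/2})T^{1/8}.
\]
For two elements of $\mathcal B$, Lemma \ref{phase} and \eqref{count} give
\begin{equation}\label{lip}
\begin{aligned}
\|\tilde u-\tilde u'\|_{X_T}&\leq C\eta\|u-u'\|_{X_T}+KT^{1/8}|h-h'|_T,\\
|\tilde h-\tilde h'|_T&\leq K(1+\mu^{1/2})T^{1/8}\big(\mu^{-1}\|u-u'\|_{X_T}+|h-h'|_T\big).
\end{aligned}
\end{equation}
For small $\eta$ and $\vartheta$, the map is therefore a contraction of $\mathcal B$. Its fixed point solves the system and attains the initial data.

To prove smoothness, suppose that $(u,\phi)$ is bounded in $C^s\times C^{3+s}$ away from $t=0$, as it is for $s=0$. Then $\Sigma(\phi)$, $u\otimes u$ and $h$ are bounded in $C^s$. The operators $e^{\mu\tau\Delta}\PP\dv:C^s\to C^{s+1/2}$ and $S_b(t,t-\tau):C^s\to C^{s+7/2}$ have norms $O(\tau^{-3/4})$ and $O(\tau^{-7/8})$. Duhamel's formula from a positive time thus raises $s$ by $1/2$. We iterate, and recover the time derivatives from the equations.
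\end{proof}

\begin{theorem}[Local solution]\label{local}
There is an absolute constant $c_0>0$ such that the following holds for all $\mu>0$ and $(u_0,\phi_0)\in\BMO^{-1}\times\BMO$.
\begin{itemize}
\item[(i)] On any time interval there is at most one regular solution.
\item[(ii)] A regular solution exists on some interval if, for some smooth $\bar u$ and $\bar\phi$,
\[
\|u_0-\bar u\|_{\BMO^{-1}}+\gamma^{-1}[\phi_0-\bar\phi]^2\leq c_0\mu .
\]
In particular, it exists for all data in $L^3\times C^0$ or $H^{1/2}\times H^{3/2}$.
\item[(iii)] If a regular solution has a finite maximal time $T^*$, then $\int_{T^*/2}^{T^*}\|u\|_6^4\,dt=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For a regular solution, $h=-u\cdot\nabla\phi-G(\phi)$ is $O(t^{-3/4})$. Hence $(u,h)\in\mathcal B$ for small $T$. Testing \eqref{principal} with $\phi$ shows that $\phi\in L^2(0,T;H^2)$, so $\phi=\phi[h]$. Since $\Sigma(\phi)-u\otimes u$ is integrable, Duhamel's formula for $u$ holds from $t=0$. Thus $(u,h)$ is a fixed point of the map above. The estimates \eqref{lip} do not use \eqref{hyp}, so two regular solutions agree near $t=0$. A smooth solution restarted at a positive time is regular, so they agree throughout.

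(ii) Take $\varphi=\phi_0-\bar\phi$. By Lemma \ref{impulse}, the left side of \eqref{hyp} is at most
\[
Cc_0\mu+C(\mu T)^{1/2}\|\bar u\|_\infty+K\mu^{1/2}T^{1/4}.
\]
So Proposition \ref{fixed} applies if $c_0$ and $T$ are small. The time $T$ is uniform on precompact subsets of $L^3\times C^0$, for which finitely many pairs $(\bar u,\bar\phi)$ suffice.

(iii) Testing \eqref{NS} with $-\Delta u$ gives
\[
\frac d{dt}\|\nabla u\|^2\leq C\mu^{-3}\|u\|_6^4\|\nabla u\|^2+C\mu^{-1}\|w\nabla\phi\|^2 .
\]
If the integral were finite, Proposition \ref{apriori} and Gronwall's inequality would bound $(u,\phi)$ in $H^1\times H^2$ near $T^*$. Such a set is precompact in $L^3\times C^0$, so the solution would extend beyond $T^*$.
\end{proof}

\begin{remark}\rm
The strong solutions of \cite{WX}, which are bounded in $H^1\times H^4$, are regular. Indeed, Duhamel's formula gives $\|u\|_{12}=O(t^{-1/8})$ and then $\|u\|_\infty=O(t^{-1/4})$. Lemma \ref{phase} and the smoothing argument above then apply.
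\end{remark}

Once the energy is finite, we can use the classical $H^{1/2}$ estimate.

\begin{lemma}\label{half}
There are an absolute constant $c_1>0$ and a constant $K_1$, depending only on the coefficients other than $\mu$, with the following property. For a maximal regular solution and $0<t_1<T^*$, put
\[
\Lambda=\|u(t_1)\|_{\dot H^{1/2}}^2+\frac{K_1}{\mu}\big(1+\mathcal E(t_1)\big)\Big(\mathcal E(t_1)-\inf_{[t_1,T^*)}\mathcal E\Big).
\]
If $\Lambda\leq c_1\mu^2$, then $T^*=\infty$ and $\|u(t)\|_{\dot H^{1/2}}^2\leq\Lambda$ for all $t\geq t_1$.
\end{lemma}

\begin{proof}
Test \eqref{NS} with $(-\Delta)^{1/2}u$. Using $\|w\nabla\phi\|_{3/2}\leq C\|w\|\|\phi\|_{H^2}$ and \eqref{coer}, we get
\[
\frac d{dt}\|u\|_{\dot H^{1/2}}^2+\big(\mu-C\|u\|_{\dot H^{1/2}}\big)\|u\|_{\dot H^{3/2}}^2\leq\frac{K_1}{\mu}\big(1+\mathcal E(t_1)\big)\gamma\|w\|^2 .
\]
By \eqref{energy} and continuity, $\|u(t)\|_{\dot H^{1/2}}^2+\frac\mu2\int_{t_1}^t\|u\|_{\dot H^{3/2}}^2\leq\Lambda$ if $c_1$ is small. Hence $u\in L^4(t_1,T^*;H^1)$, and Theorem \ref{local}(iii) applies.
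\end{proof}

\begin{theorem}[Global solution for large viscosity]\label{global}
There is an absolute constant $c_2>0$ with the following property. For every $R>0$ there is $\mu_0$, depending only on $R$ and the coefficients other than $\mu$, such that if
\[
\|\phi_0\|_{\BMO}\leq R,\qquad \mu\geq\mu_0,\qquad \|u_0\|_{\BMO^{-1}}\leq c_2\mu,
\]
then \eqref{NS}--\eqref{IC} has a unique global regular solution.
\end{theorem}

\begin{proof}
Let $c_2=\eta/8$, $t_0=\mu^{-5}$, $t_1=\mu^{-1/2}$ and $\delta=1/400$. For large $\mu$, Lemma \ref{impulse} and Proposition \ref{fixed}, with $\bar\phi=0$, give a solution on $(0,3t_0)$. By Lemma \ref{phase},
\[
p_0:=1+\|\phi(t_0)\|_\infty\leq Kt_0^{-\delta}.
\]
The velocity may have size $\mu$, so transport is not a small perturbation up to time $t_1$. We use a continuity argument instead. With $\tau=t-t_0$, set
\[
\mathcal L(t)=(t\tau)^{1/2}\|\nabla u(t)\|_\infty,\qquad \mathcal A(t)=\sum_{j=0}^4(\kappa\tau)^{j/4}\|\nabla^j\phi(t)\|_\infty .
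\]
Let $C_1\geq2$ be an absolute constant to be chosen. Suppose that $t_0\leq T\leq t_1$, $T<T^*$, and that on $[t_0,T]$
\begin{equation}\label{boot}
\|u\|_{X_t}\leq2\eta\mu,\qquad \mathcal L(t)\leq C_1\eta,\qquad \mathcal A(t)\leq C_1p_0(t/t_0)^\delta .
\end{equation}
These quantities are continuous in $t$, and the inequalities are strict at $t_0$. We shall improve each of them by a factor $2$.

By \eqref{boot}, $\mathcal A\leq K\mu^{1/40}$. Counting degrees and orders in Lemma \ref{structure}, we obtain
\begin{equation}\label{conseq}
\begin{gathered}
\tau^{1/2}\|G\|_\infty+\tau^{3/4}\|\nabla G\|_\infty+\tau\|w\|_\infty+\tau\|\Sigma\|_\infty\leq K\mu^{7/40},\\
\|\nabla\phi\|_\infty\leq K\mu^{1/40}t^{-1/4}.
\end{gathered}
\end{equation}
For $t\leq2t_0$, the last bound comes from Lemma \ref{phase}.

\emph{Step 1: the critical norm.} We already know that $\|u\|_{X_T}\leq\eta\mu$ if $T\leq2t_0$. Otherwise, estimate the stress on $(0,2t_0)$ by Lemma \ref{impulse} and \eqref{rem}, and on $(2t_0,T)$ by \eqref{conseq}. For small $\eta$ and large $\mu$, Lemma \ref{KT} gives
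\[
\|u\|_{X_T}\leq c_2\mu+K+K\mu^{7/40}\log\mu+C\eta^2\mu\leq\eta\mu .
\]

\emph{Step 2: the Lipschitz norm.} Let $t'=t-\tau/2\geq t/2$. By Duhamel's formula,
\[
\|\nabla u(t)\|_\infty\leq\frac{C\|u(t')\|_\infty}{(\mu\tau)^{1/2}}+C\int_{t'}^t\frac{\|u\|_\infty\|\nabla u\|_\infty+\|w\nabla\phi\|_\infty}{(\mu(t-s))^{1/2}}\,ds .
\]
The numerator in the integral is at most $CC_1\eta^2\mu^{1/2}t^{-1}\tau^{-1/2}+K\mu^{1/5}\tau^{-1}t^{-1/4}$. Hence
\begin{equation}\label{step2}
\mathcal L(t)\leq C\eta+CC_1\eta^2+K\mu^{-3/10}.
\end{equation}

\emph{Step 3: the phase function.} We use the familiar device of freezing the drift along a trajectory. Fix $(x,t)$ and let $\dot y(s)=u(y(s),s)$, $y(t)=x$. Let $\Gamma^s$ be the kernel of $S_b(t,s)$, where $b=m\|\nabla\phi\|^2$. For $0\leq j\leq4$, the derivative in $s$ of $(\nabla^j\Gamma^s*\phi(s))(y(s))$ is
\[
\int_{\R^3}\nabla^j\Gamma^s(y(s)-x')\Big\{\big(u(y(s),s)-u(x',s)\big)\cdot\nabla\phi(x',s)-G(\phi)(x',s)\Big\}dx' .
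\]
This integral is bounded by each of
\begin{gather*}
C\ell^{-j}\big(\|\nabla u\|_\infty\|\phi\|_\infty+\|G\|_\infty\big),\\
C\ell^{1-j}\big(\|\nabla u\|_\infty\|\nabla\phi\|_\infty+\|\nabla G\|_\infty\big)\qquad(j\geq1).
\end{gather*}
For the first bound, integrate the transport term by parts and use $\dv u=0$. For the second, move one derivative from the kernel to $G$. We use the first bound if $j=0$ or $s<t'$, and the second otherwise. Since $\ell\geq(\kappa(t-s))^{1/4}$, integration in $s$ gives
\[
\mathcal A(t)\leq Cp_0+\int_{t_0}^t\Big(\frac{\tau}{t-s}\Big)^{3/4}\Big\{C\|\nabla u(s)\|_\infty\mathcal A(s)+\frac{K\mu^{7/40}}{(s-t_0)^{1/2}}\Big\}ds .
\]
By \eqref{boot}, $\|\nabla u(s)\|_\infty\mathcal A(s)\leq C_1^2\eta p_0t_0^{-\delta}(s-t_0)^{\delta-1}$. As $\tau\leq\mu^{-1/2}$, we conclude that
\begin{equation}\label{step3}
\mathcal A(t)\leq Cp_0+CC_1^2\eta p_0(t/t_0)^\delta+K\mu^{-3/40}.
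\end{equation}

\emph{Step 4: conclusion.} Choose $C_1$ large and then $\eta$ small, both absolute, and finally $\mu_0$ large. Step 1, \eqref{step2} and \eqref{step3} then improve \eqref{boot} by a factor $2$. By continuity and Theorem \ref{local}(iii), $T^*>t_1$ and \eqref{boot} holds up to $t_1$.

In particular, $\|\nabla u(t_1)\|_\infty\leq C\mu^{1/2}$. The energy $E$ consists of monomials of degree at most $8$ and order at most $4$, so $E(\phi(t_1))\leq K\mu^{1/5}\mu^{1/2}$. Thus $\mathcal E(t_1)\leq K\mu$, and $\Lambda\leq K\mu$ in Lemma \ref{half}. For large $\mu_0$ that lemma gives $T^*=\infty$.
\end{proof}

\begin{remark}\rm
If $\phi_0$ is constant, then $\phi$ stays constant in space and $u$ solves the Navier--Stokes equations. In that case the hypothesis on $u_0$ in Theorem \ref{global} is the Koch--Tataru condition, up to the value of $c_2$.
\end{remark}

\section{Regularity criteria}

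The Serrin type criteria of \cite{WX} exclude the exponent $p=3$. We now treat this endpoint, and obtain a full limit as $t\to T^*$. The result complements the logarithmic criteria of \cite{WX,ZL}. We use two theorems on the forced Navier--Stokes equations.

\begin{itemize}
\item[(CKN)] For a suitable weak solution with a divergence free force in $L^q_{t,x}$, $q>5/2$, the singular set has zero one dimensional parabolic Hausdorff measure \cite[Theorem B]{CKN}.
\item[(AB)] Let $v$ be a mild solution on $\R^3\times[t_1,T^*)$, bounded on $[t_1,T]$ for each $T<T^*$, with force $\dv H$, where $H\in L^\infty(t_1,T^*;L^4(\R^3))$. Suppose that $v(t_n)$ is bounded in $\dot B^{-1+3/p}_{p,\infty}$ for some $3<p<\infty$ and some $t_n\uparrow T^*$. Suppose also that $v(T^*)$ lies in the closure of the Schwartz class in $\dot B^{-1}_{\infty,\infty}$. Then $v$ is bounded on $\R^3\times(t_1,T^*)$ \cite[Corollary 1.9 and the comments after it]{AB}.
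\end{itemize}

\begin{theorem}\label{crit}
Let $(u,\phi)$ be a regular solution with maximal time $T^*<\infty$. Then, for all $3<p,q<\infty$,
\[
\lim_{t\uparrow T^*}\|u(t)\|_{B^{-1+3/p}_{p,q}(Q)}=\infty,\qquad\text{and hence}\qquad \lim_{t\uparrow T^*}\|u(t)\|_3=\infty .
\]
\end{theorem}

\begin{proof}
Suppose that the Besov norm is bounded along some $t_n\uparrow T^*$. All spaces in time below refer to $(T^*/2,T^*)$. We cut off $u$ in a shell where it is bounded, following an idea of Neustupa and Penel \cite{NP}.

Extend $\PP(w\nabla\phi)$ by zero after $T^*$. By Proposition \ref{apriori}, this force is in $L^3_{t,x}$. Take a suitable Leray--Hopf solution of the periodic Navier--Stokes equations with this force, starting from $u(T^*/2)$. By weak--strong uniqueness it equals $u$ before $T^*$. By (CKN), its singular points at time $T^*$ form a closed subset of $\R^3$ of zero length. Almost every sphere centered at the origin misses this set. Hence $u$ is bounded up to $T^*$ on a shell $\mathcal O=\{r_1<|x|<r_2\}$ with $r_1>2$.

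Let $\Pi=\Sigma(\phi)-u\otimes u$ and $a=(-\Delta)^{-1}\curl u$ on $Q$. Then $u=\curl a$ and
\[
u_t-\mu\Delta u+\nabla\pi=\dv\Pi,\qquad a_t-\mu\Delta a=Y,
\]
where $\pi=\Delta^{-1}\dv\dv\Pi$ and $Y=(-\Delta)^{-1}\curl\dv\Pi$. By \eqref{energy} and Proposition \ref{apriori}, $\Pi\in L^\infty_t(L^1(Q)\cap L^4(\mathcal O))$ and $a\in L^\infty_tL^6(Q)$. The operators defining $\pi$ and $Y$ have order $0$, the one defining $a$ has order $-1$, and their kernels are smooth off the diagonal. Hence, on a smaller shell $\mathcal O'\Subset\mathcal O$, the field $a$ is bounded and $\pi,Y\in L^\infty_tL^4(\mathcal O')$.

Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $B_{r_1}(0)$, with $\nabla\chi$ supported in $\mathcal O'$. Set
\[
v=\curl(\chi a)=\chi u+\nabla\chi\times a .
\]
Then $\dv v=0$ and $v_t-\mu\Delta v+\dv(v\otimes v)+\nabla(\chi\pi)=\dv H_1+g$ on $\R^3$, where
\begin{align*}
(H_1)_{ij}&=\chi\Sigma_{ij}+v_iv_j-\chi u_iu_j-2\mu\big(u\,\partial_j\chi+\nabla\partial_j\chi\times a\big)_i,\\
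g&=\pi\nabla\chi-\Pi\nabla\chi+\nabla\chi\times Y+\mu\big(u\Delta\chi+\nabla\Delta\chi\times a\big).
\end{align*}
Every term other than $\chi\Sigma$ is supported in $\mathcal O'$. Thus $H_1$ and $g$ are compactly supported and belong to $L^\infty_tL^4$. By the Hardy--Littlewood--Sobolev inequality, $\nabla\Delta^{-1}g\in L^\infty_tL^4(\R^3)$, so the force has the form required in (AB). For $t<T^*$ the field $v$ is smooth and compactly supported, so it is a mild solution.

The sequence $\chi u(t_n)$ is bounded in $\dot B^{-1+3/p}_{p,q}(\R^3)$. Indeed, for distributions with fixed compact support the homogeneous and inhomogeneous norms are equivalent, since $-3+3/p<-1+3/p<0$. The sequence $\nabla\chi\times a(t_n)$ is bounded in $L^3\subset\dot B^{-1+3/p}_{p,q}$. So $v(t_n)$ is bounded in this space, and its distributional limit $v(T^*)$ belongs to it. Schwartz functions are dense there because $p,q<\infty$. By (AB), $v$ is bounded up to $T^*$. As $v=u$ on a full period cell, this contradicts Theorem \ref{local}(iii).
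\end{proof}

\section{Stability}

A \emph{local minimizer} is a function $\phi^*\in H^2$ that minimizes $E$ in some $H^2$ neighborhood of itself. It solves $w=0$, and is therefore smooth by elliptic regularity. In this section $K$ may also depend on $\mu$ and $\phi^*$. We recall the result of Wu and Xu, which rests on a \L ojasiewicz--Simon inequality.

\begin{lemma}[{\cite[Theorem 5.1 and Corollary 5.2]{WX}}]\label{WXstab}
Let $\phi^*$ be a local minimizer and $R,\epsilon>0$. There is $\sigma>0$ such that, if
\[
\|u_0\|_{H^1}\leq R,\qquad \|\phi_0-\phi^*\|_{H^4}\leq R,\qquad \|u_0\|+\|\phi_0-\phi^*\|_{H^2}\leq\sigma,
\]
then the unique strong solution is global and $\|\phi(t)-\phi^*\|_{H^2}\leq\epsilon$ for all $t\geq0$. It converges in $H^1\times H^4$ to a pair $(0,\phi_\infty)$, where $\phi_\infty$ is a critical point of $E$ with $E(\phi_\infty)=E(\phi^*)$.
\end{lemma}

The next theorem removes $R$ and lowers the regularity to the critical level. The hypotheses of Lemma \ref{WXstab} imply its hypotheses, because $\|u_0\|_{\BMO^{-1}}^2\leq C\|u_0\|\|u_0\|_{H^1}$.

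\begin{theorem}\label{stab}
Let $\mu>0$ and let $\phi^*$ be a local minimizer of $E$. For every $\epsilon>0$ there is $\sigma>0$ such that, if
\[
\|u_0\|_{\BMO^{-1}}+\|\phi_0-\phi^*\|_{\BMO}\leq\sigma,
\]
then \eqref{NS}--\eqref{IC} has a unique global regular solution, and
\begin{equation}\label{lyap}
\|u(t)\|_{\BMO^{-1}}+\|\phi(t)-\phi^*\|_{\BMO}\leq\epsilon\qquad\text{for all }t\geq0 .
\end{equation}
As $t\to\infty$, the solution converges in $H^1\times H^4$ to a pair $(0,\phi_\infty)$, where $\phi_\infty$ is a critical point with $E(\phi_\infty)=E(\phi^*)$. If in addition $\|\phi_0-\phi^*\|_{H^2}\leq\sigma$, then $\|\phi(t)-\phi^*\|_{H^2}\leq\epsilon$ for all $t\geq0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the initial layer.} Take $\bar\phi=\phi^*$ and $\varphi=\phi_0-\phi^*$. By Lemma \ref{impulse}, Proposition \ref{fixed} applies for all small $T$ and $\sigma$. In this step $K$ is independent of both.

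The function $\phi^*$ is a stationary solution of \eqref{principal} with source $h^*=-G(\phi^*)$. Put $b^*=m\|\nabla\phi^*\|^2$, $d=|h-h^*|_T$ and $\zeta=\phi-\phi^*$. Then
\[
\zeta_t+\kappa\Delta^2\zeta-b\Delta\zeta=g:=h-h^*+(b-b^*)\Delta\phi^* .
\]
By \eqref{mono}, $\|\zeta\|\leq K(\sigma+d)$, and hence $|b-b^*|\leq Kt^{-1/2}(\sigma+d)$. Writing $\zeta=\psi+\rho$ with $\psi=S_b(t,0)\varphi$, we obtain from \eqref{kernel} and \eqref{duh} that
\[
\|\psi\|_{W_T}\leq K\sigma,\qquad \|\rho\|_{Z_T}\leq K(\sigma+d).
\]
Now use \eqref{count} and expand $\Theta_b(\phi^*+\psi+\rho)$, which is quadratic for fixed $b$. The terms that contain both $\phi^*$ and $\psi$ are $O(\sigma t^{-3/4})$. We get
\begin{gather*}
\|h-h^*\|_\infty\leq Kt^{-3/4}\big(\|u\|_{X_T}+\sigma+d\big),\\
|\Sigma(\phi)-\Sigma(\phi^*)-\Theta_b(\psi)|_T\leq K(\sigma+d).
\end{gather*}
Since $\PP\dv\Sigma(\phi^*)=0$, Lemmas \ref{KT} and \ref{impulse} give
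\[
\|u\|_{X_T}+d\leq\sigma+K\sigma^2+C\eta\|u\|_{X_T}+KT^{1/8}\big(\|u\|_{X_T}+\sigma+d\big).
\]
We fix $T$ small, independently of $\sigma$, and conclude that $\|u\|_{X_T}+d\leq K\sigma$. The same bounds for the Duhamel terms hold with $V_t$ in place of $V_T$ when $t<T$. By \eqref{trace} and the boundedness of $S_b$ on $\BMO$, the left side of \eqref{lyap} is at most $K\sigma$ on $[0,T)$.

Suppose also that $\|\varphi\|_{H^2}\leq\sigma$, so that $\|\psi\|_{H^2}\leq\sigma$. We have shown that $\|g\|_\infty\leq K\sigma t^{-3/4}$, which gives $\|\nabla^j\rho\|_\infty\leq K\sigma t^{(1-j)/4}$ for $j\leq2$. Hence
\[
\|\zeta\|_\infty+\|\nabla\zeta\|_6+t^{1/4}\|\zeta\|_{H^2}\leq K\sigma .
\]
Inserting this and $\|u\|_\infty\leq K\sigma t^{-1/2}$ into the definition of $g$, we find $\|g\|\leq K\sigma t^{-1/2}$. Therefore, for $t<T$,
\[
\|\zeta(t)\|_{H^2}\leq\sigma+K\sigma\int_0^t(t-s)^{-1/2}s^{-1/2}ds\leq K\sigma .
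\]

\emph{Step 2: large times.} Let $t_1=T/2$. By Step 1, $\|u(t_1)\|+\|\zeta(t_1)\|\leq K\sigma$. By Proposition \ref{fixed}, the $H^8$ norms at $t_1$ are bounded independently of $\sigma$. Interpolation gives
\[
\|u(t_1)\|_{H^1}+\|\zeta(t_1)\|_{H^4}\leq K\sigma^{1/2}.
\]
We apply Lemma \ref{WXstab} from time $t_1$. For small $\sigma$, the solution is global and converges as claimed, and $\sup_{t\geq t_1}\|\zeta(t)\|_{H^2}$ is as small as we wish. Moreover, $\mathcal E(t_1)-\inf\mathcal E=\mathcal E(t_1)-E(\phi^*)\leq K\sigma^{1/2}$. Lemma \ref{half} then gives $\|u(t)\|_{\dot H^{1/2}}^2\leq K\sigma^{1/2}$ for $t\geq t_1$. This proves \eqref{lyap}.
\end{proof}

We next show that the assumption on $\phi_0$ is sharp. The construction uses sums of widely separated oscillations, as in the ill-posedness results of Bourgain and Pavlovi\'c \cite{BP} and Yoneda \cite{Y} for the Navier--Stokes equations. Here the oscillations are placed in the phase function, and the fluid starts from rest.

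Given a field $z\in C_c^\infty(\R^3;\R^3)$, define for real $\Phi\in L^2(\R^3)$ and $0<L\leq\infty$
\[
I_L(\Phi)=-\int_0^L\int_{\R^3}\Theta_0\big(e^{-\kappa t\Delta^2}\Phi\big)_{ij}\,\partial_jz_i\,dx\,dt .
\]
The following lemma is proved in Section 6.2.

\begin{lemma}\label{profile}
Let $\chi\neq0$ be a real Schwartz function whose Fourier transform is supported in the unit ball. There are a divergence free field $z$, a constant $c_*>0$ and numbers $\lambda_1\geq4$, $\lambda_{j+1}\geq4\lambda_j$, such that
\[
I_\infty\Big(\chi\sum_{j=1}^n\cos(\lambda_jx_1)\Big)\geq c_*n\qquad\text{for all }n\geq1 .
\]
\end{lemma}

\begin{theorem}[Norm inflation]\label{sharp}
Let $\mu>0$ and let $\phi^*$ be any smooth function, for instance a local minimizer. There are smooth functions $\varphi_n$ and times $t_n\to0$ such that:
\begin{itemize}
\item[(i)] $\varphi_n\to0$ in $B^0_{\infty,q}$ for all $q>2$, and in $W^{s,p}$ for all $1<p<\infty$ and $s<3/p$;
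\item[(ii)] the regular solution with data $(0,\phi^*+\varphi_n)$ exists beyond $t_n$, and its velocity satisfies $\|u_n(t_n)\|_{B^{-1}_{\infty,\infty}}\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $n\geq2$ and let $\Phi=(n^{-1}\log n)^{1/2}\chi\sum_{j\leq n}\cos(\lambda_jx_1)$. Choose $L<\infty$ with $I_L(\Phi)\geq\frac12c_*\log n$. For large $N$, put
\[
\varphi(x)=\sum_{l\in\mathbb Z^3}\Phi(N(x+l)),\qquad T=LN^{-4}.
\]
In this proof $K$ may depend on $n$ but not on $N$, and $C$ may depend on $\chi$ and $z$.

We have $\|\nabla^j\varphi\|_\infty\leq KN^j$. Let $\psi=S_b(t,0)\varphi$ with $0\leq b\leq K_0t^{-1/2}$. By \eqref{interp},
\[
\|\PP\dv\Theta_b(\psi)\|_\infty\leq K(N^5+N^3t^{-1/2}).
\]
Hence $|V_{2T}\Theta_b(\psi)|\leq KN$, and its norm in $X_{2T}$ is at most $K/N$. For large $N$, Proposition \ref{fixed} with $\bar\phi=\phi^*$ therefore gives a regular solution on $(0,2T)$. From now on $b=m\|\nabla\phi\|^2$. Since $\|\nabla\psi\|\leq\|\nabla\varphi\|\leq KN^{-1/2}$, \eqref{rem} gives $b\leq Kt^{-1/4}$. Thus
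\begin{equation}\label{smallb}
N^2\int_0^Tb\,dt\leq K/N .
\end{equation}

Let $z_N$ be the periodization of $N^2z(Nx)$. Then $\|\nabla^jz_N\|_1\leq CN^{j-1}$ for $j\leq2$, so $\|z_N\|_{B^1_{1,1}}\leq C$. Testing \eqref{NS} with $z_N$ gives
\[
(u(T),z_N)=\int_0^T\big\{\mu(u,\Delta z_N)+(u\otimes u,\nabla z_N)-(\Sigma(\phi),\nabla z_N)\big\}dt .
\]
Since $\|u\|_{X_T}\leq\eta\mu$, the first term contributes $O(NT^{1/2})=O(N^{-1})$. The second contributes at most $C\mu$ in absolute value, by the integral part of the $X_T$ norm on a ball of radius $C/N$. In the third term, \eqref{rem} and \eqref{smallb} allow us to replace $\Sigma(\phi)$ by $\Theta_0(\psi)$, with an error $O(T^{1/8}+N^{-1})$.

By \eqref{smallb}, the function $\psi(y/N,s/N^4)$ converges to $e^{-\kappa s\Delta^2}\Phi(y)$ as $N\to\infty$. The convergence is pointwise and bounded, and the same holds for all spatial derivatives. After this change of variables, the third term therefore converges to $I_L(\Phi)$. For all large $N$ we obtain
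\[
C\|u(T)\|_{B^{-1}_{\infty,\infty}}\geq(u(T),z_N)\geq\tfrac12c_*\log n-C\mu-1 .
\]

The part of $\varphi$ that comes from $\lambda_j$ has frequencies within distance $N$ of $\pm N\lambda_je_1$. Hence, for $s\geq0$,
\[
\|\varphi\|_{B^0_{\infty,q}}\leq Cn^{1/q-1/2}(\log n)^{1/2},\qquad \|\varphi\|_{W^{s,p}}\leq C_{s,p}\,n\lambda_n^sN^{s-3/p}.
\]
It remains to choose $N\geq(n\lambda_n)^n$ so large that the above estimates hold and $T\leq1/n$, and to set $\varphi_n=\varphi$, $t_n=T$.
\end{proof}

\begin{remark}\rm
The spaces $B^0_{\infty,2}$ and $W^{3/p,p}$ embed in $\BMO$. So Theorems \ref{stab} and \ref{sharp} decide, for every space $B^0_{\infty,q}$ and every $W^{s,p}$ with $1<p<\infty$, whether smallness of $\phi_0-\phi^*$ in that space suffices for \eqref{lyap}. In the scale $H^s$, this is the case exactly when $s\geq3/2$.
\end{remark}

\section{Appendices}

\subsection{The Carleson estimate}

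We prove \eqref{carleson} by the argument of Fefferman and Stein \cite{FS}, checking that it is uniform in $b$. Let $[\varphi]=1$, and let $B_r$ have center $x_0$. Subtracting a constant, we may assume that $\varphi$ has mean zero on $B_{2r}$. Write $\varphi=\varphi_1+\varphi_2$ on $\R^3$, with $\varphi_1=\mathbf 1_{B_{2r}}\varphi$.

We have $\widehat\Gamma_\theta(\xi)\leq Ce^{-|\xi|^2/2}$ uniformly in $\theta$, and $\ell$ is increasing in $t$. By Plancherel's theorem and the John--Nirenberg inequality, the contribution of $\varphi_1$ is at most
\[
C\int_{\R^3}|\widehat\varphi_1(\xi)|^2\int_0^\infty|\ell\xi|^{2j}e^{-|\ell\xi|^2}\frac{d\ell}{\ell}\,d\xi\leq C\|\varphi_1\|_{L^2(\R^3)}^2\leq Cr^3 .
\]
For $x\in B_r$, the uniform decay of $\nabla^j\Gamma_\theta$ gives
\[
|\ell^j\nabla^jS_b(t,0)\varphi_2(x)|\leq C\ell\int_{|y-x_0|>2r}\frac{|\varphi(y)|}{|y-x_0|^4}\,dy\leq\frac{C\ell}{r}.
\]
So the contribution of $\varphi_2$ is at most $Cr^3\int_0^r(\ell/r)^2\,d\ell/\ell\leq Cr^3$. \qed

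\subsection{Proof of Lemma \ref{profile}}

Norms in this subsection are taken on $\R^3$. Let $\Psi=e^{-\kappa t\Delta^2}\Phi$. By Plancherel's theorem,
\[
\int_0^\infty t^{j/2-1}\|\nabla^j\Psi\|^2dt\leq K\|\Phi\|^2,\qquad j=1,2,3 .
\]
By the Cauchy--Schwarz inequality, the integral defining $I_\infty$ converges absolutely, and $I_\infty$ is a bounded quadratic form on $L^2(\R^3)$.

Take $\Phi=\Phi_\lambda=\chi\cos(\lambda x_1)$ with $\lambda\geq4$. Apply the mean value theorem to the symbol $\xi^\nu e^{-\kappa t|\xi|^4}$ on the unit balls centered at $\pm\lambda e_1$. For $1\leq|\nu|\leq3$, this gives
\[
\big\|\partial^\nu\Psi-e^{-\kappa t\lambda^4}\chi\,\partial^\nu\cos(\lambda x_1)\big\|\leq C\lambda^{|\nu|-1}e^{-c\kappa t\lambda^4}\|\chi\| .
\]
The two terms of $\Theta_0$ produce $-\sin^2(\lambda x_1)$ and $-\cos^2(\lambda x_1)$ with the same coefficient. Hence
\[
\Theta_0(\Psi)=-\gamma^{-1}\kappa\lambda^4e^{-2\kappa t\lambda^4}\chi^2\,e_1\otimes e_1+O_{L^1}\big(\lambda^3e^{-c\kappa t\lambda^4}\big),
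\]
and therefore
\[
\lim_{\lambda\to\infty}I_\infty(\Phi_\lambda)=\frac1{2\gamma}\int_{\R^3}\chi^2\,\partial_1z_1\,dx .
\]
Let $z=(\partial_2\omega,-\partial_1\omega,0)$ with $\omega\in C_c^\infty$. Since $\partial_1\partial_2(\chi^2)\not\equiv0$, we can choose $\omega$ so that this limit is a positive number $2c_*$.

Finally, $\Phi_\lambda\rightharpoonup0$ in $L^2$. For every fixed $F\in L^2$ it follows that $I_\infty(F+\Phi_\lambda)\to I_\infty(F)+2c_*$ as $\lambda\to\infty$. We may therefore choose the $\lambda_j$ successively so that each new term increases $I_\infty$ by at least $c_*$. \qed

\begin{thebibliography}{99}

\bibitem{AB} D. Albritton and T. Barker, Global weak Besov solutions of the Navier--Stokes equations and applications, Arch. Ration. Mech. Anal. 232 (2019), 197--263; arXiv:1802.03164.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.

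\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, Invent. Math. (2025).

\bibitem{DLL} Q. Du, M. Li and C. Liu, Analysis of a phase field Navier--Stokes vesicle-fluid interaction model, Discrete Contin. Dyn. Syst. Ser. B 8 (2007), 539--556.

\bibitem{DLW} Q. Du, C. Liu and X. Wang, A phase field approach in the numerical study of the elastic bending energy for vesicle membranes, J. Comput. Phys. 198 (2004), 450--468.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

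\bibitem{He} W. Helfrich, Elastic properties of lipid bilayers: theory and possible experiments, Z. Naturforsch. C 28 (1973), 693--703.

\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001), 22--35.

\bibitem{LTT} Y. Liu, T. Takahashi and M. Tucsnak, Strong solutions for a phase field Navier--Stokes vesicle-fluid interaction model, J. Math. Fluid Mech. 14 (2012), 177--195.

\bibitem{NP} J. Neustupa and P. Penel, Regularity of a suitable weak solution to the Navier--Stokes equations as a consequence of regularity of one velocity component, in: Applied Nonlinear Analysis, Kluwer/Plenum, New York, 1999, 391--402.

\bibitem{W1} C. Wang, Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data, Arch. Ration. Mech. Anal. 200 (2011), 1--19.

\bibitem{W2} C. Wang, Well-posedness for the heat flow of biharmonic maps with rough initial data, J. Geom. Anal. 22 (2012), 223--243.

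\bibitem{WX} H. Wu and X. Xu, Strong solutions, global regularity, and stability of a hydrodynamic system modeling vesicle and fluid interactions, SIAM J. Math. Anal. 45 (2013), 181--214; arXiv:1202.4869 (we follow the arXiv numbering).

\bibitem{WY} H. Wu and Y. Yang, Well-posedness of a hydrodynamic phase-field model for functionalized membrane-fluid interaction, arXiv:2112.13805.

\bibitem{Y} T. Yoneda, Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $\BMO^{-1}$, J. Funct. Anal. 258 (2010), 3376--3387.

\bibitem{Z} J. Zhao, A Beale--Kato--Majda blow-up criterion for a hydrodynamic system modeling vesicle and fluid interactions, Nonlinear Anal. 128 (2015), 20--35.

\bibitem{ZL} J. Zhao and Q. Liu, Logarithmically improved blow-up criteria for a phase field Navier--Stokes vesicle-fluid interaction model, arXiv:1301.6893.

\end{thebibliography}

\end{document}
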